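\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A short proof of the functional limit theorems for Galton--Watson processes with very active immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Iksanov and Kabluchko [\textit{Stochastic Process.\ Appl.}, 128 (2018), 291--305] showed that the rescaled logarithm of a Galton--Watson process with logarithmically tailed immigration converges in the $J_1$-topology to an extremal shot noise process. We give an elementary proof under the same assumptions. It rests on the law of large numbers for a single generation and makes no distinction between subcritical, critical and supercritical reproduction.
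\end{abstract}

\section{Introduction and main result}

The subject of this note is a branching population whose size is dictated by rare, very large groups of immigrants. We keep the notation of \cite{IK}. Put $\N_0:=\N\cup\{0\}$. For $i\in\N$ and $k\in\N_0$, let $(X_{i,k}(n))_{n\in\N_0}$ be independent copies of a Galton--Watson process $(X(n))_{n\in\N_0}$ with $X(0)=1$ and offspring mean $\mu:=\E X(1)\in(0,\infty)$. Independently of these, let $J,J_0,J_1,\ldots$ be i.i.d.\ random variables in $\N_0$. If $J_k$ immigrants enter at time $k$, and the $i$th of them founds the family $X_{i,k}$, the population size is
\[
Y_n:=\sum_{k=0}^n\sum_{i=1}^{J_k}X_{i,k}(n-k),\qquad n\in\N_0.
\]
This is the \textit{Galton--Watson process with immigration}; see \cite{AH} for the general theory.

Write $x\vee y:=\max(x,y)$, $x^+:=x\vee0$ and $\log^+x:=\log(x\vee1)$. In the regime $\E\log^+J=\infty$, one-dimensional limit theorems for $Y_n$ go back to Pakes \cite{Pakes}. Their functional versions, which we are going to reprove, are due to Iksanov and Kabluchko \cite{IK}.

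The limits are extremal shot noise processes \cite{Dombry}. To define them, for $a,\alpha>0$ let $(t_k^{(a,\alpha)},j_k^{(a,\alpha)})_{k\in\N}$ be the atoms of a Poisson random measure on $(0,\infty)^2$ with intensity ${\rm d}t\times a\alpha x^{-\alpha-1}{\rm d}x$. By convention, $\sup\varnothing=0$. The symbol $\Rightarrow$ stands for weak convergence, as $n\to\infty$, in the Skorokhod space $D:=D[0,\infty)$ with the $J_1$-topology, and $[\,\cdot\,]$ is the integer part.

\begin{Theorem}[\cite{IK}]\label{main1}
If $\lim_{x\to\infty}x\Prob\{\log J>x\}=c\in(0,\infty)$, then
\begin{equation}\label{lim1}
\frac{\log^+Y_{[n\cdot]}}{n}\quad\Rightarrow\quad
\sup_{t_k^{(c,1)}\le\,\cdot}\big(j_k^{(c,1)}+(\cdot-t_k^{(c,1)})\log\mu\big).
\end{equation}
If, moreover, $\mu>1$, then
\begin{equation}\label{lim1a}
\frac{\log^+(\mu^{-[n\cdot]}Y_{[n\cdot]})}{n}\quad\Rightarrow\quad
\sup_{t_k^{(c,1)}\le\,\cdot}\big(j_k^{(c,1)}-t_k^{(c,1)}\log\mu\big).
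\end{equation}
\end{Theorem}

\begin{Theorem}[\cite{IK}]\label{main2}
Let $\Prob\{\log J>x\}\sim x^{-\alpha}\ell(x)$ as $x\to\infty$, where $\alpha\in(0,1]$ and $\ell$ is slowly varying, with $\ell(x)\to\infty$ if $\alpha=1$. If the numbers $b_n>0$ satisfy $n\Prob\{\log J>b_n\}\to1$, then
\begin{equation}\label{lim2}
\frac{\log^+Y_{[n\cdot]}}{b_n}\quad\Rightarrow\quad
\sup_{t_k^{(1,\alpha)}\le\,\cdot}j_k^{(1,\alpha)}.
\end{equation}
\end{Theorem}

We obtain both theorems by comparing $\log^+Y_n$ with
\[
M_n:=\max_{0\le k\le n}\big(\log^+J_k+(n-k)\log\mu\big),\qquad n\in\N_0,
\]
which is the solution of the recursion
\begin{equation}\label{rec}
M_0=\log^+J_0,\qquad M_n=(M_{n-1}+\log\mu)\vee\log^+J_n,\quad n\in\N.
\end{equation}
The comparison needs no regular variation.

\begin{Proposition}\label{comp}
If $\E\log^+J=\infty$, then
\[
\lim_{n\to\infty}\frac1n\,\E\max_{0\le m\le n}|\log^+Y_m-M_m|=0.
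\]
\end{Proposition}

The reason is as follows. By the law of large numbers, $\log^+Y_n$ satisfies \eqref{rec} up to an error that tends to zero in mean. Since the right-hand side of \eqref{rec} is a $1$-Lipschitz function of $M_{n-1}$ whatever the value of $\mu$, the errors can at worst add up, and $n$ of them amount to $o(n)$.

\begin{Rem}
The proof in \cite{IK} truncates the immigration and follows each large group of immigrants over order $n$ generations. This calls for exponential bounds in three separate cases, based on the decay of the survival probability for $\mu\le1$ and on the Seneta--Heyde theorem for $\mu>1$. For $\mu>1$ a further argument is needed to discard the small groups. The pieces are then assembled by point process convergence and the Skorokhod representation theorem. None of these steps occurs below. Foucart and Yuan \cite{FY} proved analogues for continuous-state branching processes through convergence of generators, which requires the Feller property of the limit and a core for its generator. These are not needed here either. Apart from textbook probability, we use only three basic facts about $D$, stated in Section~\ref{prep}.
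\end{Rem}

\begin{Rem}
The sequence $(M_n)$ is a random exchange process \cite{HN}, and the idea of relating it to branching is not new. Zerner \cite{Zerner} used the connection to characterize recurrence for $\mu<1$. The approximation of $Y_n$ by $\sum_{k\le n}\mu^{n-k}J_k$ is pointed out in \cite[Section~1]{IK}, and the approximation by the largest summand serves as a heuristic in \cite[Section~2.2]{FY}. The limit theorem for $(M_n)$, Lemma~\ref{max} below, is also essentially known: see \cite{BI}, \cite[Section~1]{DHKW} and the continuity theorem in \cite{IP}. We nevertheless prove it in full. What this note contributes is the one-generation argument for Proposition~\ref{comp}, which we have not found in the literature.
\end{Rem}

\section{Preparatory results}\label{prep}

Since $\mu>0$, we can fix $p\in(0,1)$ with $p\le\Prob\{X(1)\ge1\}$. The first lemma is classical \cite{Heathcote}, and so is the time reversal in its proof; cf.\ \cite{AH,LPP}.

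\begin{Lemma}\label{infty}
If $\E\log^+J=\infty$, then $Y_n\to\infty$ in probability.
\end{Lemma}

\begin{proof}
The variables $U_k:=\sum_{i=1}^{J_k}X_{i,k}(k)$, $k\in\N_0$, are independent. Reversing the order of the first $n+1$ groups of immigrants shows that $Y_n$ has the law of $U_0+\dots+U_n$. A nonempty generation has a child with probability at least $p$, so $\Prob\{X(k)\ge1\}\ge p^k$ and
\[
\Prob\{U_k\ge1\}\ge\E\big(1-e^{-p^kJ}\big)\ge(1-e^{-1})\,\Prob\{J\ge p^{-k}\}.
\]
The right-hand side is not summable because $\E\log^+J=\infty$. By the second Borel--Cantelli lemma, $\sum_kU_k=\infty$ a.s.
\end{proof}

Next we estimate the error with which $\log^+Y_n$ satisfies \eqref{rec}, namely
\[
\Delta_n:=\log^+Y_n-\big((\log^+Y_{n-1}+\log\mu)\vee\log^+J_n\big),\qquad n\in\N.
\]

\begin{Lemma}\label{step}
If $\E\log^+J=\infty$, then $\E|\Delta_n|$ is finite for all $n$ and tends to $0$.
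\end{Lemma}

\begin{proof}
Let $(S_y)_{y\in\N_0}$ be a random walk, independent of $J$, with $S_0=0$ and steps distributed as $X(1)$. By the branching property, given $Y_{n-1}=y$ the pair $(Y_n,J_n)$ has the law of $(S_y+J,J)$. Hence $\E|\Delta_n|=\E h(Y_{n-1})$, where
\[
h(y):=\E|\log R_y|,\qquad
R_y:=\frac{(S_y+J)\vee1}{\max\big(\mu(y\vee1),\,J\vee1\big)}.
\]
By Lemma~\ref{infty}, it is enough to show that $h$ is bounded and $h(y)\to0$ as $y\to\infty$. The strong law of large numbers gives $R_y\to1$ a.s. Both properties therefore follow, by uniform integrability, once we know that $\sup_y\E(\log R_y)^2<\infty$.

To check this, observe that
\[
R_y\le1+\frac{S_y}{\mu(y\vee1)},\qquad
\frac1{R_y}\le1+\frac{\mu(y\vee1)}{S_y\vee1}\le1+2\mu\,\frac{y+1}{S_y+1}.
\]
Since $\E z^{X(1)}\le1-p+pz$ for $z\in[0,1]$, the usual formula for a negative moment \cite{CS} gives
\[
\E\frac1{S_y+1}=\int_0^1\E z^{S_y}\,{\rm d}z\le\int_0^1(1-p+pz)^y\,{\rm d}z\le\frac1{p(y+1)}.
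\]
Thus $\E R_y\le2$ and $\E R_y^{-1}\le1+2\mu/p$. As $(\log r)^2\le r+1/r$ for $r>0$, we get $\E(\log R_y)^2\le3+2\mu/p$ for all $y\in\N_0$.
\end{proof}

The remaining two lemmas do not involve branching. We shall use the following facts; see \cite{Bill}, Lemma~1 of Section~12, Theorem~16.1 and Theorem~3.1, respectively.
\begin{itemize}
\item[(D1)] For $f\in D$ and $T,\varepsilon>0$ there are $0=u_0<\dots<u_r=T$ such that the oscillation of $f$ on each $[u_{i-1},u_i)$ is at most $\varepsilon$.
\item[(D2)] $f_n\to f$ in $D$ if and only if there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that $\sup_t|\lambda_n(t)-t|\to0$ and $f_n\circ\lambda_n\to f$ locally uniformly.
\item[(D3)] If $V_n,W_n,V$ are random elements of $D$ such that $V_n\Rightarrow V$ and $\sup_{t\le T}|W_n(t)-V_n(t)|\to0$ in probability for every $T>0$, then $W_n\Rightarrow V$.
\end{itemize}

Put $\tau_n(t):=([nt]+1)/n$. The next statement is a variant of the standard approximation by step functions in \cite[Section~12]{Bill}.

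\begin{Lemma}\label{grid}
For every $f\in D$, $f\circ\tau_n\to f$ in $D$.
\end{Lemma}

\begin{proof}
Take $u_0,\dots,u_r$ as in (D1) and let $u_{n,i}:=\min\{t\ge0:\tau_n(t)\ge u_i\}$. Then $u_{n,0}=0$ and $|u_{n,i}-u_i|\le1/n$. So for large $n$ there is a piecewise linear homeomorphism $\lambda_n$ of $[0,\infty)$ with $\lambda_n(u_i)=u_{n,i}$ for all $i$ and $\sup_t|\lambda_n(t)-t|\le1/n$. The function $\tau_n\circ\lambda_n$ maps each $[u_{i-1},u_i)$ into itself, whence $|f\circ\tau_n\circ\lambda_n-f|\le\varepsilon$ on $[0,T)$. Let $\varepsilon\to0$ and $T\to\infty$ slowly enough with $n$, and apply (D2).
\end{proof}

To find the limit of $(M_n)$, we build a copy of it from the limiting Poisson atoms. Both ingredients, embedding a sample in an extremal process and the quantile transform, are familiar from extreme value theory; cf.\ \cite{RR,LWZ}.

\begin{Lemma}\label{max}
Let $a,\alpha>0$ and $s\in\R$. Suppose that the numbers $c_n>0$ satisfy
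\begin{equation}\label{cond}
n\Prob\{\log J>c_nx\}\to ax^{-\alpha}\quad\text{for all }x>0,\qquad
s_n:=\frac{n\log\mu}{c_n}\to s.
\end{equation}
Then, with $(t_i,j_i):=(t_i^{(a,\alpha)},j_i^{(a,\alpha)})$,
\[
\frac{M_{[n\cdot]}}{c_n}\quad\Rightarrow\quad V(\cdot):=\sup_{t_i\le\,\cdot}\big(j_i+s(\cdot-t_i)\big).
\]
\end{Lemma}

\begin{proof}
Almost surely, the $t_i$ are dense in $(0,\infty)$, and for all $T,\delta>0$ only finitely many atoms have $t_i\le T$ and $j_i>\delta$. The first property gives
\begin{equation}\label{floor}
V(t)\ge s^+t,\qquad t\ge0.
\end{equation}
A term of the supremum with $j_i\le\delta$ is at most $s^+t+\delta$. Thus $V(t)$ is within $\delta$ of the maximum of $s^+t$ and the terms with $j_i>\delta$. This maximum is c\`adl\`ag in $t$ by the second property, and hence so is the uniform limit $V$.

\vspace*{2mm}
\noindent\textsc{Step 1: Coupling.}
For fixed $n$, the variables
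\[
\eta_{n,k}:=\max\{j_i:\ k/n<t_i\le(k+1)/n\},\qquad k\in\N_0,
\]
are i.i.d.\ with the continuous distribution function $G_n(x):=\exp(-ax^{-\alpha}/n)$, $x>0$. Let $F$ be the distribution function of $\log^+J$, and set
\[
g_n(x):=c_n^{-1}\inf\{z:F(z)\ge G_n(x)\},\qquad x>0.
\]
Since $G_n(\eta_{n,k})$ is uniform on $(0,1)$, the variables $g_n(\eta_{n,k})$, $k\in\N_0$, are independent copies of $c_n^{-1}\log^+J$. Consequently, $M_{[n\cdot]}/c_n$ has the same law as the process
\[
V_n(t):=\max_{0\le k\le[nt]}\Big(g_n(\eta_{n,k})+s_n\frac{[nt]-k}{n}\Big),\qquad t\ge0.
\]

\noindent\textsc{Step 2: Convergence.}
For $x,y>0$, the inequality $g_n(x)\le y$ is equivalent to $\exp(-ax^{-\alpha})\le F(c_ny)^n$. By \eqref{cond}, $F(c_ny)^n\to\exp(-ay^{-\alpha})$, so the inequality eventually holds if $y>x$ and eventually fails if $y<x$. Thus $g_n(x)\to x$. The $g_n$ being nonnegative and nondecreasing, the convergence is uniform on bounded subsets of $(0,\infty)$.

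Now group the atoms in $V(\tau_n(t))$ according to the index $k\in\{0,\dots,[nt]\}$ for which $k/n<t_i\le(k+1)/n$. In the $k$th group, $\tau_n(t)-t_i$ differs from $([nt]-k)/n$ by at most $1/n$. Therefore, with $K:=\max_{t_i\le T+1}j_i<\infty$,
\[
\sup_{t\le T}|V_n(t)-V(\tau_n(t))|\le\sup_{0<x\le K}|g_n(x)-x|+T|s_n-s|+\frac{|s|}{n}\to0\quad\text{a.s.}
\]
By Lemma~\ref{grid}, $V\circ\tau_n\to V$ in $D$ a.s., and (D3) yields $V_n\Rightarrow V$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{comp}]
Since $|x\vee z-y\vee z|\le|x-y|$, the definition of $\Delta_m$ and \eqref{rec} give
\[
|\log^+Y_m-M_m|\le|\log^+Y_{m-1}-M_{m-1}|+|\Delta_m|,\qquad m\in\N.
\]
Also, $\log^+Y_0=M_0$. Hence, by Lemma~\ref{step},
\[
\E\max_{0\le m\le n}|\log^+Y_m-M_m|\le\sum_{m=1}^n\E|\Delta_m|=o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
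In the setting of Theorem~\ref{main1}, condition \eqref{cond} holds with $c_n=n$, $a=c$, $\alpha=1$ and $s=\log\mu$.

In the setting of Theorem~\ref{main2}, it holds with $c_n=b_n$, $a=1$ and $s=0$. Indeed, $b_n\to\infty$ because $J$ is unbounded and $\Prob\{\log J>b_n\}\to0$. Regular variation then gives the first part of \eqref{cond}, and the second follows from
\[
b_n/n\sim b_n\Prob\{\log J>b_n\}\sim b_n^{1-\alpha}\ell(b_n)\to\infty.
\]

In both settings $n/c_n$ is bounded, and $\E\log^+J=\infty$ because $x\Prob\{\log J>x\}$ stays away from $0$ as $x\to\infty$. By Proposition~\ref{comp}, for every $T>0$,
\[
\frac1{c_n}\sup_{t\le T}\big|\log^+Y_{[nt]}-M_{[nt]}\big|\to0\quad\text{in probability}.
\]
Lemma~\ref{max} and (D3) now give \eqref{lim1} and \eqref{lim2}.

It remains to deduce \eqref{lim1a} from \eqref{lim1}. By (D2), the map $\Phi$ defined by $(\Phi f)(t):=(f(t)-t\log\mu)^+$ is continuous on $D$. For $\mu>1$ we have $\log^+(\mu^{-m}Y_m)=(\log^+Y_m-m\log\mu)^+$, so $\Phi$ takes the left-hand side of \eqref{lim1} to that of \eqref{lim1a}, up to a uniform error of at most $n^{-1}\log\mu$. By \eqref{floor}, it takes the right-hand side of \eqref{lim1} to that of \eqref{lim1a}. The continuous mapping theorem and (D3) finish the proof.
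\end{proof}

\end{document}
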